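\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\mathsf d}
\newcommand{\nn}{\mathsf n}
\newcommand{\GG}{\mathsf G}

\begin{document}

\title[Critical zero-range processes on growing networks]
{Metastable behavior of critical zero-range processes on growing
networks: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $N$ particles on a network with $\kappa$ sites, and let a particle
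leave a site holding $n$ particles at a rate proportional to $g(n)$, where
$g(1)=1$ and $g(n)=n/(n-1)$ for $n\ge2$. Landim, Marcondes and Seo showed
that, on a fixed symmetric network, the condensate of this critical
zero-range process moves as a random walk whose rates are proportional to
capacities. We allow the network to depend on $N$.

On every symmetric network, the semigroup of the capacity walk approximates
that of the particle system in $L^2$, uniformly in time, with an error at most
$C\sqrt{\kappa/\log N}$, where $C$ is an absolute constant. The order of the
error is optimal. So is the range $\kappa=o(\log N)$, outside which a single
condensate does not form. The bound extends to non-reversible walks with
uniform invariant measure, with a constant polynomial in the sector
constant. We deduce convergence of the order process in the Skorohod
topology. In particular, on tori of any dimension, throughout the optimal
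range and starting from a configuration, the condensate converges to an
explicit L\'evy process.
\end{abstract}

\maketitle

\section{Introduction}

Zero-range processes with decreasing jump rates are among the few
conservative systems whose metastable evolution can be computed. In the
standard family, a particle jumps from a site $x$ holding $n$ particles to a
site $y$ at rate $g(n)\,r(x,y)$, where $g(1)=1$ and
$g(n)=[n/(n-1)]^\alpha$ for $n\ge2$. On a fixed finite set, almost all
particles gather at one site exactly when $\alpha\ge1$. This article concerns
the critical value $\alpha=1$.

\subsection*{The evolution of the condensate.}
For $\alpha>1$ and a fixed set of sites, the condensate moves in the
time-scale $N^{1+\alpha}$ with rates proportional to the capacities of the
walk $r$. This is due to Beltr\'an and Landim \cite{BL2} for reversible
walks, and to Landim \cite{La} and Seo \cite{Seo} for non-reversible ones.
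Landim, Marcondes and Seo \cite{LMS1} treated $\alpha=1$, for a fixed
symmetric walk and initial laws with an $L^2$ density. The time-scale is then
$N^2\log N$. In \cite{LMS2} they allowed the process to start from a
configuration. We refer to \cite{KL} for a recent account, and to
\cite{BJL,BCL} for the coarsening phase.

\subsection*{Growing networks.}
When the number $\kappa$ of sites diverges, Bovier and Neukirch \cite{BN}
estimated transition rates in the super-critical case, and Armend\'ariz,
Grosskinsky and Loulakis \cite{AGL} obtained a L\'evy limit on the ring for
$\alpha>20$. Xu \cite{Xu} studied the stationary state on growing tori for
$\alpha\ge1$. The motion of the condensate on a growing torus is listed as a
problem in \cite[Section 3]{LMS1}, where work in progress is mentioned. We
know of no published dynamical result for $\alpha=1$ and $\kappa\to\infty$.

We show that the relevant parameter is
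\[
\delta\;=\;\frac{\kappa}{\log N}\;\cdot
\]
A single condensate forms if and only if $\delta\to0$. Whenever it does, it
follows the capacity walk, on every symmetric network and in all time-scales
at once, up to an error $O(\sqrt\delta)$. The conductances may be of
arbitrarily different orders of magnitude.

\subsection*{The method.}
In this generality a slow transition may last longer than the waiting time
for a fast one, and the wells need not equilibrate between jumps. We
therefore use no local spectral gap to prove the main estimate. We construct
instead a test function which solves the resolvent equation up to a small
error in $H_{-1}$. The construction is a Lipschitz extension, carried out
face by face on the simplex of mass distributions, in the resistance norm.
Its Lipschitz constant on a face with $k$ vertices is at most $C^k$, whatever
the shape of the face. This suffices, because $k$ macroscopic clusters
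coexist with probability of order $(C\delta)^{k-1}$.

Several ingredients are borrowed. The resolvent point of view comes from
\cite{LMS1,LMS2}, and approximation in the energy norm is used in
\cite{KS,KL}. The profile of the test function between two wells is that of
\cite{BL2,LMS1}. Functions which factor through harmonic projections near a
face appear in \cite{BJL}, and flows and the sector condition were applied to
this model in \cite{La,Seo}. The extension formula is McShane's \cite{Mc}.
Section \ref{sec8} uses the quadratic function of \cite{LMS1}, the comparison
with a product measure of \cite{AGL,LMS1}, and Moser's logarithmic test
function.

\section{Critical zero-range processes}
\label{sec2}

\subsection{The model}
Let $S$ be a set with $\kappa\ge2$ elements. Let $r$ be the jump rates of an
irreducible walk on $S$, with generator $L_X$, whose invariant measure is
uniform. Put
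\[
D(u,v)=-\sum_x v(x)\,L_Xu(x)\;,\qquad
D(u)=D(u,u)=\frac12\sum_{x,y}r(x,y)[u(y)-u(x)]^2\;.
\]
The \emph{sector constant} is the least $K\ge1$ such that
$|D(u,v)|\le K\,D(u)^{1/2}D(v)^{1/2}$ for all $u,v$. If $r$ is symmetric, then
$K=1$. In general $K\le2\kappa$, as one sees by decomposing $r$ into simple
cycles.

Let $h_{x,y}(z)$ be the probability that the walk started at $z$ hits $x$
before $y$, and let $\Cp(x,y)=D(h_{x,y})=\Cp(y,x)$. In the notation of
\cite{LMS1}, this is $\kappa\Cp_X(x,y)$. Since $L_Xh_{x,y}$ has sum zero and
vanishes off $\{x,y\}$,
\begin{equation}\label{cap}
D(h_{x,y},v)\;=\;\Cp(x,y)\,[v(x)-v(y)]\;.
\end{equation}

Let $\mc H_N$ be the set of configurations of $N\ge2$ particles on $S$, and
$e_x$ the unit mass at $x$. With $g(0)=0$, $g(1)=1$ and $g(n)=n/(n-1)$ for
$n\ge 2$, the critical zero-range process $\eta(t)$ has generator
\[
\ms AF(\eta)\;=\;\sum_{x,y}g(\eta_x)\,r(x,y)\,[F(\eta-e_x+e_y)-F(\eta)]\;.
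\]
Its stationary state is $\mu(\eta)=w(\eta)/Z$, where
$w(\eta)=\prod_xw(\eta_x)$, $w(0)=1$ and $w(n)=1/n$ for $n\ge1$. The
\emph{capacity walk} is the chain on $S$ with generator
\[
\ms Lf(x)\;=\;\frac{6}{N^2\log N}\sum_{y\ne x}\Cp(x,y)\,[f(y)-f(x)]\;.
\]
We equip $S$ with the uniform probability measure. The position of the
condensate is read through the contraction $J:L^2(S)\to L^2(\mu)$,
\[
Jf(\eta)\;=\;\sum_xf(x)\,\mb 1\{\eta_x>N/2\}\;.
\]

\subsection{Approximation by the capacity walk}

\begin{thm}\label{t1}
There are absolute constants $C_0,c_0$ such that, for all $S$, $r$ and $N$,
\[
\sup_{t\ge0}\big\|e^{t\ms A}J-Je^{t\ms L}\big\|_{L^2(S)\to L^2(\mu)}
\;\le\;C_0\,K^{c_0}\sqrt{\frac{\kappa}{\log N}}\;\cdot
\]
\end{thm}

Since $J(fg)=Jf\,Jg$, the theorem can be iterated. Let $\nu$ be an initial
law, $t_1\le\dots\le t_n$ and $|f_i|\le1$. Then
$\mb E_\nu\prod_iJf_i(\eta(t_i))$ differs from the corresponding expectation
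for the capacity walk, started from
$x\mapsto\nu[\eta_x>N/2]$, by at most
$nC_0K^{c_0}\sqrt\delta\,\|d\nu/d\mu\|_{L^2(\mu)}$.

Neither the range nor the order of the error can be improved.

\begin{thm}\label{t2}
{\rm(a)} Let $S$ depend on $N$. Then $\max_x\eta_x/N\to1$ in
$\mu$-probability if and only if $\kappa=o(\log N)$.

{\rm(b)} There is an absolute constant $c>0$ such that, on the complete graph
with constant rates, the supremum in Theorem \ref{t1} is at least
$c\sqrt\delta$ whenever $\delta\le c$.
\end{thm}

\subsection{Metastable behavior}
Let now $(S,r)$ depend on $N$. We usually omit this dependence from the
notation. Assume that $K^{c_0}\sqrt\delta\to0$, which for symmetric walks
means $\kappa=o(\log N)$. Choose $\ell_N=o(N)$ such that
$\delta\log(N/\ell_N)\to0$. One may always take $\ell_N=\delta N$, and for
fixed $S$ one may take $\ell_N=N/\log N$, as in \cite{LMS1}. The wells and
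their complement are
\[
\mc E^x=\{\eta:\eta_x\ge N-\ell_N\}\;,\qquad \mc E=\bigcup_x\mc E^x\;,\qquad
\Delta=\mc H_N\setminus\mc E\;.
\]

Fix a compact metric space $\bb M$, maps $\iota_N:S\to\bb M$, time-scales
$\theta_N$ and a Feller generator $\bb L$ on $C(\bb M)$. We assume the usual
condition for the rescaled capacity walks to converge.

\smallskip\noindent{\bf(H)} For each $\varphi$ in a core of $\bb L$ there are
$f_N:S\to\bb R$ such that $f_N-\varphi\circ\iota_N\to0$ and
$\theta_N\ms Lf_N-(\bb L\varphi)\circ\iota_N\to0$, uniformly on $S$.

\smallskip
Take the trace on $\mc E$ of the process $\eta(t\theta_N)$, that is, delete the
time it spends in $\Delta$. The \emph{order process} $Y_N(t)$ equals
$\iota_N(x)$ when this trace is in $\mc E^x$. Following \cite{BL1,LMS1}, we say
that the process is \emph{metastable with initial law $\pi$} if

\smallskip\noindent(A) $Y_N$ converges weakly in $D(\bb R_+,\bb M)$ to the
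process with generator $\bb L$ and initial law $\pi$;

\noindent(B) $\mb E\int_0^T\mb 1\{\eta(t\theta_N)\in\Delta\}\,dt\to0$ for all
$T>0$.

\begin{thm}\label{t3}
Assume {\rm(H)}. Let $\eta(0)$ have a law $\nu_N$ carried by $\mc E$, with
$\sup_N\|d\nu_N/d\mu\|_{L^2(\mu)}<\infty$, and suppose that the law of $Y_N(0)$
converges to $\pi$. Then the process is metastable with initial law $\pi$.
\end{thm}

To start from a configuration, we introduce
\[
\rho=\max_{x\ne y}\frac1{\Cp(x,y)}\;,\qquad
\omega=\rho\,\max_x\sum_yr(x,y)\;.
\]
On an unweighted graph, $\omega\le\kappa^2$.

\begin{thm}\label{t4}
Assume {\rm(H)}, and that $r$ is symmetric, $\omega=N^{o(1)}$ and
$N^2\rho=O(\theta_N)$. There are sets $S'_N\subset S$ with $|S'_N|/\kappa\to1$
and the following property. If $x_N\in S'_N$, $\iota_N(x_N)\to v$, and
$\eta(0)$ is any configuration with $N-\eta_{x_N}(0)=o(N/\sqrt\omega)$, then the
process is metastable with initial law the Dirac mass at $v$.
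\end{thm}

\begin{rem}
For fixed $(S,r)$, condition {\rm(H)} holds with $\bb M=S$ and
$\theta_N=N^2\log N$, and $S_N'=S$ for large $N$. Thus Theorems \ref{t3} and
\ref{t4} contain the metastability theorems for critical zero-range processes
of \cite{LMS1} and \cite{LMS2}.
\end{rem}

Let $p$ be a symmetric, finitely supported rate function on
$\bb Z^d\setminus\{0\}$ whose support generates $\bb Z^d$. Let $r$ be the walk it
induces on $S=(\bb Z/L\bb Z)^d$, and $\iota_N(x)=x/L\in\bb T^d$. Put
\[
\lambda(u)=\sum_zp(z)\,[1-\cos(2\pi z\cdot u)]\;,\qquad
G_L(y)=\frac1{L^d}\sum_{k\in S\setminus\{0\}}
\frac{\cos(2\pi k\cdot y/L)}{\lambda(k/L)}\;\cdot
\]

\begin{cor}\label{c1}
Let $L\to\infty$ with $L^d=o(\log N)$. Start from any configuration with at
least $N-N/\log N$ particles at the origin. The process is metastable, and the
limit is the following L\'evy process on $\bb T^d$, started at $0$.

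For $d=1$, with $\theta_N=N^2\log N$ and $\sigma^2=\sum_zz^2p(z)$,
\[
\bb L\varphi(v)\;=\;3\sigma^2\int_0^1\frac{\varphi(v+u)-\varphi(v)}{u(1-u)}\,du\;.
\]

For $d\ge2$, with $\theta_N=G_L(0)\,N^2\log N/(3L^d)$, the limit jumps at rate
one to a uniformly distributed point.
\end{cor}

\begin{rem}
Since $K\le2\kappa$, Theorems \ref{t1} and \ref{t3} apply to every irreducible
walk with uniform invariant measure if $\kappa\le(\log N)^{c}$, for a small
absolute $c>0$. We do not reach the full range $\kappa=o(\log N)$ when $K$
is unbounded, as it is for walks with drift on a torus. Theorem \ref{t4} uses
symmetry, and non-uniform invariant measures are not considered.
\end{rem}

\section{Outline of the proof}
\label{sec3}

From now on, $C$ and $1/c$ denote positive constants, changing from line to
line, which are bounded by an absolute constant times an absolute power of
$K$. They do not otherwise depend on $S$, $r$ or $N$. In Sections \ref{sec7}
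and \ref{sec9} they may also depend on the fixed data of the limit theorem.

For $\xi\in\mc H_{N-1}$, let $m(\xi)=w(\xi)/Z$ and $F_\xi(z)=F(\xi+e_z)$. As
$g(n+1)w(n+1)=w(n)$,
\begin{equation}\label{df}
\langle G,-\ms AF\rangle_\mu\;=\;\sum_{\xi\in\mc H_{N-1}}m(\xi)\,D(F_\xi,G_\xi)\;.
\end{equation}
The measure $m$ is a multiple of the stationary state with $N-1$ particles,
and its mass is $E_\mu[g(\eta_x)]\le2$. Write
$\bb D(F)=\langle F,-\ms AF\rangle_\mu$ and
$\ms D(f)=\langle f,-\ms Lf\rangle_{L^2(S)}$. The main step is the following
result.

\begin{prop}\label{p1}
Assume that $\delta\le c$. For each $f:S\to\bb R$ there is
$V:\mc H_N\to\bb R$ such that
\begin{gather}
\|V-Jf\|_{L^2(\mu)}\;\le\;C\sqrt\delta\,\|f\|_{L^2(S)}\;,\label{v1}\\
|\langle G,\ms AV-J\ms Lf\rangle_\mu|\;\le\;
C\sqrt\delta\,\ms D(f)^{1/2}\,\bb D(G)^{1/2}\quad\text{for all }G\;,\label{v2}\\
\|V\|_\infty\le\|f\|_\infty\;,\qquad
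|V(\eta)-f(x)|\le24\,\|f\|_\infty\,(1-\eta_x/N)\quad\text{for all }\eta,x\;.
\label{v3}
\end{gather}
\end{prop}

The exponent $c_0$ of Section \ref{sec2} is taken large enough to cover the
constants in this proposition. Section \ref{sec4} contains the estimates on
$\mu$, and Section \ref{sec5} the construction of $V$. Proposition \ref{p1}
and Theorem \ref{t1} are proved in Section \ref{sec6}. Theorems \ref{t3} and
\ref{t4} and Corollary \ref{c1} occupy the last three sections.

\section{Condensation}
\label{sec4}

Denote by $\xi_{(1)}\ge\dots\ge\xi_{(\kappa)}$ the ranked occupation numbers of
a configuration $\xi$, and let $p_k=(\xi_{(k)}+1)/N$.

\begin{lem}\label{l1}
Under the stationary state with $N$ or $N-1$ particles, for
$2\le k\le\kappa$ and $\sqrt N\le s\le N$,
\[
P[\xi_{(k)}\ge s]\;\le\;k\,\frac{[2\delta(1+\log(N/s))]^{k-1}}{(k-1)!}\;\cdot
\]
\end{lem}

\begin{proof}
We may take $s$ to be an integer. Suppose that $\xi_{(k)}\ge s$. Let $x$ be the
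most occupied site and $Y$ the set of the next $k-1$ sites, ties being broken
by a fixed rule. Given $(n_y)\in\{0,\dots,s-1\}^Y$, move particles from each
$y\in Y$ to $x$ until $n_y$ remain, and call the result $\xi'$. Since
$\xi_x<\xi'_x\le k\xi_x$,
\[
w(\xi)\prod_{y\in Y}w(n_y)\;\le\;k\,w(\xi')\prod_{y\in Y}w(\xi_y)\;.
\]
The site $x$ is the unique maximum of $\xi'$. Hence $\xi'$, $Y$ and
$(\xi_y)_{y\in Y}$ determine $\xi$ and $(n_y)$. Sum the inequality, using
$\sum_{n<s}w(n)\ge\frac12\log N$, $\sum_{s\le n\le N}w(n)\le1+\log(N/s)$, and
the bound $\kappa^{k-1}/(k-1)!$ on the number of sets $Y$.
\end{proof}

As $t^{k-1}/(k-1)!\le e^t$, the bound in the lemma is at most
$ek(2\delta)^{k-1}N/s$. Integrating,
\begin{equation}\label{mom}
\|p_k\|_{L^2}\;\le\;C\big\{N^{-1/2}+(4\delta)^{(k-1)/2}\big\}\;,\qquad k\ge2\;.
\end{equation}
Let $C_*$ be a constant as in Section \ref{sec3}. If $\delta\le c$, then
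$C_*^{\kappa}\le N^{1/4}$ and $N^{-1/4}\le C\delta$. Therefore
\begin{equation}\label{sum}
\sum_{k\ge j}C_*^{\,k}\,\|p_k\|_{L^2}\;\le\;C\,\delta^{(j-1)/2}\;,\qquad j=2,3\;.
\end{equation}
If $\eta_{(1)}<N-\ell$, then $\eta_{(k)}>2^{1-k}\ell$ for some $k\ge2$. The
lemma and the bound $k^{k-1}/(k-1)!\le e^k$ thus give, for
$2^\kappa\sqrt N\le\ell\le N$,
\begin{equation}\label{del}
\mu[\eta_{(1)}<N-\ell]\;\le\;C\delta\,(1+\log(N/\ell))\;,
\end{equation}
with $C$ absolute. Our assumptions imply $\ell_N=N^{1-o(1)}$, so that
$\mu(\Delta)\to0$.

\begin{proof}[Proof of Theorem \ref{t2}{\rm(a)}]
If $\delta\to0$, apply \eqref{del} with $\ell=\delta N$. For the converse, let
$0<a\le1/20$, $N\ge2/a$, and
\[
\mc M_{x,y}=\{\eta:N/2<\eta_x\le(1/2+a)N,\ \eta_x+\eta_y\ge(1-a)N\}\;.
\]
These sets are disjoint for distinct ordered pairs. Fix the configuration off
$\{x,y\}$, with at most $aN$ particles there. The sum of $w(\eta_x)w(\eta_y)$
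is at least $a/(2N)$ over $\mc M_{x,y}$, and at most $C\log N/N$ over
$\{\eta_x\ge(1-a)N\}$. Hence, with $c$ absolute,
\begin{equation}\label{mid}
\mu(\mc M_{x,y})\;\ge\;\frac{c\,a}{\log N}\,\mu[\eta_x\ge(1-a)N]\;.
\end{equation}
Take $a=1/20$ and sum over $x\neq y$. No $\mc M_{x,y}$ meets
$\{\eta_{(1)}\ge0.95N\}$, so this event has probability at most
$1/(1+c\delta)$.
\end{proof}

\section{Construction of test functions}
\label{sec5}

\subsection{Harmonic projections}
For $A\subset S$, let $\Sigma_A$ be the simplex of probability measures carried
by $A$. On signed measures of total mass zero, consider the Euclidean norm
\[
|\nu|\;=\;\sup\{\langle\nu,u\rangle:D(u)\le1\}\;,\qquad
\langle\nu,u\rangle=\sum_x\nu_xu(x)\;,
\]
and let $\dd(x,y)=|e_x-e_y|$. Testing with $h_{x,y}$ gives
$\dd(x,y)^{-2}\le\Cp(x,y)$. By duality and truncation, there is a function
\begin{equation}\label{uxy}
u_{x,y}:S\to[0,1]\;,\quad u_{x,y}(x)=1\;,\quad u_{x,y}(y)=0\;,\quad
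D(u_{x,y})\le\dd(x,y)^{-2}\;.
\end{equation}

For $A\neq\varnothing$, let $\pi_Ae_z$ be the law of the first point of $A$
visited by the walk started at $z$, and extend $\pi_A$ linearly. It maps
$\Sigma_S$ onto $\Sigma_A$, it fixes the measures carried by $A$, and
$\pi_A\pi_B=\pi_A$ if $A\subset B$. Its adjoint $H_A$ is harmonic extension
from $A$. Since $D(H_Au)=D(H_Au,u)$,
\begin{equation}\label{proj}
D(H_Au)\le K^2D(u)\;,\qquad|\pi_A\nu|\le K|\nu|\;.
\end{equation}
For $y\notin B$, put $\nn(y,B)=|e_y-\pi_Be_y|$. If $\nu$ has mass zero and is
carried by $B\cup\{y\}$, then
\begin{equation}\label{ht}
|\nu_y|\,\nn(y,B)\;=\;|\nu-\pi_B\nu|\;\le\;2K|\nu|\;.
\end{equation}
In particular, $\nn(y,B)\le2K\dd(x,y)$ for every $x\in B$.

\subsection{A Lipschitz extension}
Fix $f:S\to\bb R$ and $0<s<1/2$. Let
\[
\Lambda(A)=\max_{x\ne y\in A}\frac{|f(x)-f(y)|}{\dd(x,y)}\;,\qquad
\phi_s(t)=0\vee\frac{t-s}{1-2s}\wedge1\;,\qquad s_k=3^{2-k}s\;.
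\]

\begin{prop}\label{p2}
There is a function $V_s:\Sigma_S\to\bb R$, depending continuously on $s$, with
the following properties. Here $|A|=k\ge2$, $q,q'\in\Sigma_A$, and
$M_k=C^k/(1-2s)$.
\begin{itemize}
\item[(a)] If $A=\{x,y\}$, then $V_s(q)=f(y)+[f(x)-f(y)]\,\phi_s(q_x)$.
\item[(b)] If $q_x\ge1-s/2$, then $V_s(q)=f(x)$.
\item[(c)] If $z\in A$ and $q_z\le s_k$, then $V_s(q)=V_s(\pi_{A\setminus z}q)$.
\item[(d)] $|V_s(q)-V_s(q')|\le M_k\,\Lambda(A)\,|q-q'|$.
\item[(e)] If $y\in A$, $y'\notin A$ and $\tau q=q+q_y(e_{y'}-e_y)$, then
\[
|V_s(q)-V_s(\tau q)|\le M_k\,\Lambda(A\cup y')\,q_y\,\dd(y,y')\;.
\]
\end{itemize}
\end{prop}

Property (e) is needed for the induction. If two sites are very close, two
facets of a simplex nearly coincide, and the extensions to these facets must
nearly agree.

\begin{proof}
We drop the index $s$. For $k=2$, define $V$ by (a). Then (b)--(e) hold with
the constant $1/(1-2s)$. Assume that $V$ has been constructed on all faces with
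at most $k$ vertices, and let $|A|=k+1$. Write $\pi_z=\pi_{A\setminus z}$,
$\nn_z=\nn(z,A\setminus z)$ and $s'=s_{k+1}\le1/6$. Note that
$|q-\pi_zq|=q_z\nn_z$ for $q\in\Sigma_A$, and that $V\circ\pi_z$ is
$KM_k\Lambda(A)$-Lipschitz. In Steps 1 and 2, $\varepsilon$ stands for $|q-q'|$.

\smallskip\noindent\emph{Step 1: $V$ is $CM_k\Lambda(A)$-Lipschitz on
$\partial\Sigma_A$.}
Let $q\in\Sigma_{A\setminus y'}$ and $q'\in\Sigma_{A\setminus y}$, with $y\ne y'$,
and put $A_0=A\setminus\{y,y'\}$. By \eqref{proj}, \eqref{ht} and duality, the
function $v(z)=(\pi_{A_0\cup y}e_z)_y$ satisfies
$D(v)^{1/2}\le2K^2/\nn(y,A_0)$. The minimum $u_{y,y'}\wedge v$ equals $1$ at $y$
and vanishes on $A\setminus y$. Hence
\[
q_y\;=\;\langle q-q',u_{y,y'}\wedge v\rangle\;\le\;
\varepsilon\,\{D(u_{y,y'})+D(v)\}^{1/2}\;.
\]
Thus either $q_y\dd(y,y')\le C\varepsilon$ or $q_y\nn(y,A_0)\le C\varepsilon$. In
the first case, go from $q$ to $\tau q$ using (e), and from $\tau q$ to $q'$
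using (d). In the second, go from $q$ to $\pi_{A_0}q$ and then to $q'$, using
(d) twice.

\smallskip\noindent\emph{Step 2: the extension.}
Let $\mc C_A$ be the union of the subsets $\{q_z\le s'\}$ and
$\{q_x\ge1-s/2\}$ of $\Sigma_A$, for $x,z\in A$. Prescribe the value
$V(\pi_zq)$ on the former and $f(x)$ on the latter. We claim that any two
values prescribed at points $q,q'$ differ by at most
$C_1M_k\Lambda(A)\varepsilon$. Taking $q=q'$ then shows that the prescription
is consistent. There are three cases.

Suppose that $q_z\le s'$ and $q'_y\le s'$. If $y=z$, use the Lipschitz bound on
$V\circ\pi_z$. If $y\ne z$ and $q'_z\le2s'$, then $(\pi_yq')_z$ and
$(\pi_zq')_y$ are at most $3s'=s_k$. By (c),
\[
V(\pi_yq')=V(\pi_{A\setminus\{y,z\}}q')=V(\pi_zq')\;,
\]
and the same bound applies. The case $q_y\le2s'$ is symmetric. Otherwise
$q_z\le q'_z-q_z$, so that $|q-\pi_zq|\le2K\varepsilon$ by \eqref{ht}. Likewise
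$|q'-\pi_yq'|\le2K\varepsilon$, and we apply Step 1.

Suppose that $q_z\le s'$ and $q'_x\ge1-s/2$. If $z\ne x$, then
$f(x)=V(\pi_zq')$ by (b), and we use $V\circ\pi_z$ again. If $z=x$, then
$q'_x-q_x\ge1/2$, so that $\nn_x\le4K\varepsilon$. The half-line
$q'+t(e_x-\pi_xe_x)$, $t\ge0$, meets $\partial\Sigma_A$ at a point $q''$ with
$t\le1$ and $q''_x\ge q'_x$. Then $V(q'')=f(x)$ and
$|\pi_xq-q''|\le2\nn_x+\varepsilon$, and we apply Step 1.

Suppose that $q_x,q'_y\ge1-s/2$, with $x\ne y$. Then
$\langle q-q',u_{x,y}\rangle\ge1/2$, so that $\dd(x,y)\le2\varepsilon$. This
proves the claim.

Now define, for $q\in\Sigma_A$,
\begin{equation}\label{mcs}
V(q)\;=\;\min_{q^*\in\mc C_A}\big\{V(q^*)+2C_1M_k\Lambda(A)\,|q-q^*|\big\}\;.
\end{equation}
This function takes the prescribed values on $\mc C_A$. In particular it
agrees with the previous definition on $\partial\Sigma_A$, and it satisfies
(b) and (c). It satisfies (d) with the constant $2C_1M_k$. The construction is
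continuous in $s$.

\smallskip\noindent\emph{Step 3: property {\rm(e)}.}
Let $A'=(A\setminus y)\cup y'$, $\Lambda^+=\Lambda(A\cup y')$ and
$\dd=\dd(y,y')$. The map $\tau$ sends $\mc C_A$ onto $\mc C_{A'}$. We first show
that
\begin{equation}\label{tel}
|V(q)-V(\tau q)|\;\le\;CM_k\Lambda^+q_y\dd\;,\qquad q\in\mc C_A\;.
\end{equation}
If $q_x\ge1-s/2$, the left-hand side vanishes unless $x=y$. In that case it is
at most $\Lambda^+\dd$, and $q_y\ge3/4$. If $q_y\le s'$, the two values are
$V(\pi_{A\setminus y}q)$ and $V(\pi_{A\setminus y}\tau q)$, and \eqref{proj} and
(d) apply.

In the remaining case, $q_z\le s'<q_y$ for some $z\neq y$. With
$B=A\setminus z$ and $B'=A'\setminus z$, the two values are $V(\pi_Bq)$ and
$V(\pi_{B'}\tau q)$. As $(\pi_Bq)_y\le2q_y$, property (e) for $B$ bounds
$|V(\pi_Bq)-V(\tau\pi_Bq)|$ by $2M_k\Lambda^+q_y\dd$. Next,
\[
\tau\pi_Bq-\pi_{B'}\tau q\;=\;q_z\,(\tau\pi_Be_z-\pi_{B'}e_z)\;.
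\]
The measure $\pi_{B\cup B'}e_z$ is within $\nn(y',B)\le2K\dd$ of $\pi_Be_z$, and
within $\nn(y,B')\le2K\dd$ of $\pi_{B'}e_z$. The last display therefore has norm
at most $5Kq_y\dd$. Property (d) for $B'$ completes the proof of \eqref{tel}.

Take now any $q\in\Sigma_A$, and a minimizer $q^*$ in \eqref{mcs}. Compare
$q^*$ with the competitor $\pi_yq$. Since $V$ is $C_1M_k\Lambda(A)$-Lipschitz on
$\mc C_A$, we get $|q-q^*|\le3q_y\nn_y$. (If $\Lambda(A)=0$, choose
$q^*=\pi_yq$.) By \eqref{ht}, $|q^*_y-q_y|\le6Kq_y$. Use $\tau q^*$ as a
competitor for $\tau q$. By \eqref{tel},
\[
V(\tau q)\;\le\;V(q)+CM_k\Lambda^+q_y\dd
+6C_1M_k\,[\Lambda(A')-\Lambda(A)]_+\,q_y\nn_y\;.
\]
We claim that $[\Lambda(A')-\Lambda(A)]_+\,\nn_y\le8K\Lambda^+\dd$. This is clear
if $\nn_y\le4K\dd$. Otherwise, every $x\in A\setminus y$ satisfies
$\dd(x,y')\ge\nn_y/2K-\dd\ge\nn_y/4K$, and the claim follows from
\[
|f(x)-f(y')|\;\le\;\Lambda(A)\,\dd(x,y')+2\Lambda^+\dd\;.
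\]
Exchanging the roles of $A$ and $A'$ gives the opposite inequality. Thus (e)
holds with the constant $CM_k$, and the induction is complete.
\end{proof}

If $z$ belongs to a closest pair of $A$, then
$\Lambda(A)\,\nn(z,A\setminus z)\le2K\osc_Af$. Removing the sites of $A$ one at a
time in this way, we obtain from (d) that
\begin{equation}\label{osc}
|V_s(q)-f(x)|\;\le\;\frac{C^k}{1-2s}\,\osc_Af\;,\qquad
q\in\Sigma_A\;,\ x\in A\;,\ |A|=k\;.
\end{equation}

\subsection{The test function}
Truncate $V_s$ to the interval $[\min f,\max f]$. This preserves (a)--(d) and
\eqref{osc}. Define
\[
V(\eta)\;=\;\int_0^{1/2}V_s(\eta/N)\;6(1-2s)^2\,ds\;.
\]
The weight is a probability density bounded by $6$, so \eqref{v3} follows from
(b).

Given a configuration in $\mc H_N$ or $\mc H_{N-1}$, list the sites
$x_1,\dots,x_\kappa$ by decreasing occupation, breaking ties uniformly at
random. Under $\mu$ or $m$, this list is uniformly distributed and independent
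of $(p_k)$. Put
\[
A_k=\{x_1,\dots,x_k\}\;,\qquad\sigma_k=\sum_{i>k}3^ip_i\;.
\]
Let $q\in\Sigma_S$ satisfy $q_{x_i}\le p_i$ for all $i$, and let $s\ge\sigma_k$.
For $j>k$, the mass of $\pi_{A_j}q$ at $x_j$ is at most
$\sum_{i\ge j}p_i\le s_j$. Applying (c) for $j=\kappa,\dots,k+1$,
\begin{equation}\label{col}
V_s(q)\;=\;V_s(\pi_{A_k}q)\qquad\text{for }s\ge\sigma_k\;,\ k\ge1\;.
\end{equation}

\begin{proof}[Proof of \eqref{v1}]
Split the integral defining $V$ over the intervals $[\sigma_k,\sigma_{k-1})$,
whose lengths are $3^kp_k$, and use \eqref{col} and \eqref{osc}. Since
$\mb 1\{\eta_{(1)}\le N/2\}\le2\sum_{k\ge2}p_k$, we get
\[
|V(\eta)-Jf(\eta)|\;\le\;\sum_{k\ge2}C^kp_k\max_{i\le k}|f(x_i)|\;.
\]
The maximum is independent of $p_k$ and has $L^2$ norm at most
$\sqrt k\,\|f\|_{L^2(S)}$. It remains to apply \eqref{sum}.
\end{proof}

\section{The resolvent equation}
\label{sec6}

\subsection{Proof of Proposition \ref{p1}}
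We first write $J\ms Lf$ as the divergence of a flow. For
$\xi\in\mc H_{N-1}$ and $x\ne y$, let $n=\xi_x+\xi_y+1$ and
\[
\psi_{x,y}(\xi)\;=\;\frac1{N\log N\;w(\xi_x)\,w(\xi_y)}
\sum_{\substack{0\le j\le\xi_x\wedge\xi_y\\ n-j>N/2}}w(j)\,w(n-j)\;.
\]
Define, up to an additive constant, a function on $S$ by
\[
U_\xi\;=\;\frac6N\sum_{\{x,y\}}\psi_{x,y}(\xi)\,[f(x)-f(y)]\,h_{x,y}\;.
\]

\begin{lem}\label{l2}
For all $G$, $\langle G,-J\ms Lf\rangle_\mu=\sum_\xi m(\xi)\,D(U_\xi,G_\xi)$.
Moreover,
\[
\psi_{x_i,x_j}\le Cp_ip_j\;,\qquad
|\psi_{x_1,x_2}-p_1p_2|\le C\,(\sigma_2+1/\log N)\;.
\]
\end{lem}

\begin{proof}
Let $\bar G(x)=\sum_{\eta_x>N/2}\mu(\eta)G(\eta)$. Then
\[
\langle G,-J\ms Lf\rangle_\mu=\frac6{N^2\log N}\sum_{\{x,y\}}
\Cp(x,y)\,[f(x)-f(y)]\,[\bar G(x)-\bar G(y)]\;.
\]
Let $\eta^{x,y}$ be obtained from $\eta$ by exchanging $\eta_x$ and $\eta_y$. As
$\mu$ is invariant under this exchange,
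$\bar G(x)-\bar G(y)=\sum_{\eta_x>N/2}\mu(\eta)[G(\eta)-G(\eta^{x,y})]$. Expand
each difference by moving particles one by one from $x$ to $y$. The step from
$\xi+e_x$ to $\xi+e_y$ is used by the configurations which agree with $\xi$ off
$\{x,y\}$ and have $\eta_y=j\le\xi_x\wedge\xi_y$, $\eta_x=n-j>N/2$. Hence
\[
\bar G(x)-\bar G(y)\;=\;N\log N\sum_\xi m(\xi)\,\psi_{x,y}(\xi)\,
[G_\xi(x)-G_\xi(y)]\;,
\]
and the identity follows from \eqref{cap}.

The sum in $\psi_{x,y}$ is at most $C\log N/N$, and $1/w(\xi_{x_i})\le Np_i$.
This gives the first bound, and also the second one if $\sigma_2\ge1/10$.
Assume that $\sigma_2<1/10$, and take $x=x_1$, $y=x_2$, so that
$n\ge N(1-\sigma_2)$. The terms with $j>N/4$ contribute $O(1/N)$ to the sum. For
$j\le N/4$ the constraint $n-j>N/2$ holds, and
$Nw(n-j)=1+O(\sigma_2+j/N)$. Therefore $N$ times the sum equals
$\log(Np_2)+O(1+\sigma_2\log N)$. To conclude, note that
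$1/[w(\xi_x)w(\xi_y)]=N^2p_1p_2+O(N)$ and $p_2|\log p_2|\le1$.
\end{proof}

Let $a(x,y)=\Cp(x,y)^{1/2}|f(x)-f(y)|$, and let $a_k$ be the maximum of $a$ over
the pairs in $A_k$. Then $\Lambda(A_k)\le a_k$.

\begin{lem}\label{l3}
For all $\xi\in\mc H_{N-1}$,
\[
D(V_\xi-U_\xi)^{1/2}\;\le\;\frac CN\Big\{\frac{a_2}{\log N}
+\sum_{k\ge3}C^kp_ka_k\Big\}\;.
\]
\end{lem}

\begin{proof}
Let $x=x_1$, $y=x_2$ and $U^0=(6/N)\,p_1p_2\,[f(x)-f(y)]\,h_{x,y}$. By Lemma
\ref{l2}, $D(U_\xi-U^0)^{1/2}$ obeys the stated bound. It remains to estimate
$D(V_\xi-U^0)^{1/2}$. Put $q^z=(\xi+e_z)/N$, and note that \eqref{col} applies
to every $q^z$.

Consider first $s\in[\sigma_k,\sigma_{k-1})$, with $k\ge3$. Choose an
orthonormal basis of the measures of mass zero carried by $A_k$, and represent
it by functions $u_1,\dots,u_{k-1}$ with $D(u_i)=1$. Then
$|\pi_{A_k}\nu|^2=\sum_i\langle\nu,H_{A_k}u_i\rangle^2$. By \eqref{proj},
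\[
\frac12\sum_{z,z'}r(z,z')\,|\pi_{A_k}(e_z-e_{z'})|^2
\;=\;\sum_iD(H_{A_k}u_i)\;\le\;K^2k\;.
\]
By \eqref{col} and (d), the function $z\mapsto V_s(q^z)$ thus satisfies
$D^{1/2}\le K\sqrt k\,M_ka_k/N$. After integration, these values of $s$
contribute at most $C^kp_ka_k/N$.

For $s\ge\sigma_2$, \eqref{col} and (a) give
$V_s(q^z)=f(y)+[f(x)-f(y)]\phi_s(t_z)$, where $t_z=\langle q^z,h_{x,y}\rangle$.
The contribution of these $s$ to $V_\xi(z)$ is, up to an additive constant,
$[f(x)-f(y)]\Psi(t_z)$, where
\[
\Psi(t)=\int_{\sigma_2\wedge1/2}^{1/2}\phi_s(t)\,6(1-2s)^2\,ds\;.
\]
Since $\int_0^{t\wedge(1-t)}6(1-2s)\,ds=6t(1-t)$, we have
$|\Psi'(t)-6t(1-t)|\le6\sigma_2$. Now $t_z$ is a constant plus $h_{x,y}(z)/N$,
and $t_z$, $1-t_z$ are within $O(\sigma_2+1/N)$ of $p_1$, $p_2$, respectively.
Hence $\Psi(t_z)-6p_1p_2h_{x,y}(z)/N$ is a Lipschitz function of $h_{x,y}(z)$,
with constant $C(\sigma_2+1/N)/N$. This part of $V_\xi$ therefore differs from
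$U^0$ by a function with $D^{1/2}\le C(\sigma_2+1/N)\,a_2/N$.
\end{proof}

\begin{proof}[Proof of \eqref{v2}]
Let $\bar a^2$ be the mean of $a(x,y)^2$ over the pairs $x\ne y$. The variable
$a_k$ is independent of $p_k$, and its $L^2$ norm is at most $k\bar a$. By
Lemma \ref{l3}, \eqref{sum} and $1/\log N\le\delta$,
\[
\sum_\xi m(\xi)\,D(V_\xi-U_\xi)\;\le\;C\,\frac{\delta^2\bar a^2}{N^2}
\;\le\;C\delta\,\ms D(f)\;,
\]
because $\ms D(f)=3(\kappa-1)\bar a^2/(N^2\log N)$. Now use \eqref{df}, Lemma
\ref{l2}, the sector condition and the Cauchy--Schwarz inequality. This
completes the proof of Proposition \ref{p1}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
The operator in the theorem has norm at most $2$, so we may assume that
$\delta\le c$. Let $T(z)=(z-\ms A)^{-1}J-J(z-\ms L)^{-1}$. Fix $\lambda>0$ and
$u:S\to\bb R$. Put $f=(\lambda-\ms L)^{-1}u$, let $V$ be given by Proposition
\ref{p1}, and let $W=(\lambda-\ms A)^{-1}Ju-V$. Then
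\[
(\lambda-\ms A)W\;=\;\lambda(Jf-V)+(\ms AV-J\ms Lf)\;.
\]
Take the scalar product with $W$. By \eqref{v1} and \eqref{v2},
\[
\lambda\|W\|^2+\bb D(W)\;\le\;C\delta\,\{\lambda\|f\|^2+\ms D(f)\}
\;\le\;C\delta\,\|u\|^2/\lambda\;.
\]
Together with \eqref{v1}, this gives $\|T(\lambda)\|\le C\sqrt\delta/\lambda$.

By \eqref{df}, the numerical range of $\ms A$ lies in
$\{|\operatorname{Im}z|\le-K\operatorname{Re}z\}$. Let
$\beta=(\pi/2-\arctan K)/2\ge c$. In the sector $|\arg z|\le\pi/2+\beta$, the
resolvents of $\ms A$ and $\ms L$ have norm at most $C/|z|$. The identity
\[
T(z)=(z-\ms A)^{-1}(\lambda-\ms A)\;T(\lambda)\;(\lambda-\ms L)(z-\ms L)^{-1}\;,
\]
with $\lambda=|z|$, shows that $\|T(z)\|\le C\sqrt\delta/|z|$ there. For $t>0$,
\[
e^{t\ms A}J-Je^{t\ms L}=\frac1{2\pi i}\int_\gamma e^{tz}\,T(z)\,dz\;,
\]
where $\gamma$ follows the two boundary rays of the sector for $|z|\ge1/t$, and
the arc $|z|=1/t$ inside the sector. Since
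$\int_\gamma|e^{tz}|\,|dz|/|z|\le C$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{t2}(b)}
Rescaling time, take $r=1/\kappa$, so that $\Cp(x,y)=1/2$. Let $f$ have mean
zero and norm one. Then $\ms Lf=-\gamma f$, with $\gamma=3\delta/N^2$. Put
$F=e^{\ms A/\gamma}Jf$. By the spectral theorem, $\bb D(F)\le\gamma$.

Fix a small $a>0$, and consider the seminorm
\[
[\![G]\!]^2=\sum_{x\ne y}\sum_{\eta\in\mc M_{x,y}}\mu(\eta)\,
[G(\eta)-G(\eta^{x,y})]^2\;\le\;4\,\|G\|^2\;.
\]
For $\eta\in\mc M_{x,y}$, one reaches $\eta^{x,y}$ in at most $3aN$ steps of the
form $\xi+e_x\to\xi+e_y$. Each such $\xi$ determines $\{x,y\}$, satisfies
$m(\xi)\ge c\mu(\eta)$, and is used by at most $CaN$ configurations. By
\eqref{cap} and \eqref{df},
$[\![F]\!]^2\le Ca^2N^2\,\bb D(F)\le Ca^2\delta$.

On the other hand, if $\delta$ is small in terms of $a$, then \eqref{del} and
\eqref{mid} give $\mu(\mc M_{x,y})\ge ca/(\kappa\log N)$. Hence
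$[\![Jf]\!]^2\ge ca\delta$. Therefore
$2\|F-e^{-1}Jf\|\ge(c\sqrt a-Ca)\sqrt\delta$, and it remains to fix $a$ small
enough. \qed

\section{Proof of Theorem \ref{t3}}
\label{sec7}

In this section, time is speeded up by $\theta_N$. We use two known results.

The first is \cite[Lemma 2.4]{KLO}. Consider a stationary Markov chain with
Dirichlet form $\mc D$, and a function $W$ such that
$\langle G,W\rangle^2\le b\,\mc D(G)$ for all $G$. Then
$\mb E\sup_{t\le T}(\int_0^tW\,ds)^2\le24\,Tb$.

The second follows from \cite[Chapter 4, Theorem 8.2 and Corollary 8.6]{EK}.
Let $Y_N$ be $\bb M$-valued c\`adl\`ag adapted processes whose initial laws
converge. Suppose that, for each $\varphi$ in a core of $\bb L$, the process
$\varphi(Y_N(t))-\int_0^t\bb L\varphi(Y_N(s))\,ds$ is a martingale plus an error
whose supremum over each compact interval tends to $0$ in $L^1$. Then $Y_N$
converges weakly to the process generated by $\bb L$.

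In the core given by (H), choose a sequence $(\varphi_j)$ which is dense for
the graph norm. Let $f_j$ be the corresponding functions on $S$, and $V_j$ the
test functions of Proposition \ref{p1}. Put
\begin{gather*}
I_j(t)=\theta_N\int_0^t(\ms AV_j-J\ms Lf_j)(\eta(s))\,ds\;,\qquad
I_0(t)=\int_0^t\mb 1\{\eta(s)\in\Delta\}\,ds\;,\\
\mc X=\sum_{j\ge1}2^{-j}\min\Big\{1,\ I_0(j)+\sup_{t\le j}|I_j(t)|\Big\}\;.
\end{gather*}
Let $\mc X_t$ be the same functional evaluated on the path shifted by $t$. By
(H), $\theta_N\ms D(f_j)$ is bounded in $N$. By \eqref{v2}, the first result
above and $\mu(\Delta)\to0$,
\begin{equation}\label{err}
\lim_{N\to\infty}\mb E_\mu\Big[\sup_{t\le T}\mc X_t\Big]\;=\;0
\qquad\text{for all }T>0\;.
\end{equation}

\begin{lem}\label{l4}
Suppose that $\eta(0)\in\mc E$, that the law of $Y_N(0)$ converges to $\pi$, and
that $\mb E[\mc X]\to0$. Then the process is metastable with initial law $\pi$.
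\end{lem}

\begin{proof}
Condition (B) is immediate. Fix $j$. The process
\[
M(t)=V_j(\eta(t))-\theta_N\int_0^tJ\ms Lf_j(\eta(s))\,ds-I_j(t)
\]
is a martingale. Let $\zeta$ be the first time at which $I_0+|I_j|$ reaches
$1$. Then $\zeta\to\infty$ in probability. Let $\mc S(t)$ be the
right-continuous inverse of $t-I_0(t)$, so that the trace process is
$\eta(\mc S(t))$. Since $\mc S(t)\wedge\zeta\le t+1$, the process
$M(\mc S(t)\wedge\zeta)$ is a martingale for the time-changed filtration. It is
bounded on compact intervals, uniformly in $N$.

On the event $\{\zeta>T+1\}$, for $t\le T$, \eqref{v3} and (H) show that this
martingale differs from
$\varphi_j(Y_N(t))-\int_0^t\bb L\varphi_j(Y_N(s))\,ds$ by at most
\[
o(1)+C_j\,I_0(T+1)+\sup_{s\le T+1}|I_j(s)|\;.
\]
This tends to $0$ in probability, and the difference is bounded. The second
result above gives (A).
\end{proof}

Under the hypotheses of Theorem \ref{t3}, \eqref{err} and the Cauchy--Schwarz
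inequality give $\mb E_{\nu_N}[\mc X]\to0$. The theorem follows. \qed

\section{Attractor sets in the wells}
\label{sec8}

We prove Theorem \ref{t4}. Here $r$ is symmetric, so that the constants are
absolute and, by \eqref{cap},
\begin{equation}\label{res}
[u(x)-u(y)]^2\;\le\;\rho\,D(u)\;.
\end{equation}
Define the deep wells
\[
\mc B^x=\{\eta:\eta_y\le\sqrt N\text{ for all }y\ne x\}\;\subset\;\mc E^x\;.
\]
We show that most deep wells contain many good initial configurations, and
then that such configurations are reached quickly. In the two lemmas below,
time is not speeded up.

\subsection{Good configurations in the deep wells}

\begin{lem}\label{l5}
Let $u\ge0$ equal $1$ on a set $\mc N\subset\mc H_N$. Assume that $E_\mu[u]\to0$
and $N^2\rho\,\bb D(u)\to0$. Then $\mu(\mc B^x\setminus\mc N)\ge8^{-\kappa}$ for
all but $o(\kappa)$ sites $x$.
\end{lem}

\begin{proof}
Sample $\eta$ from $\mu$ conditioned on $\eta_{(1)}>N/2$. By \eqref{del}, this
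event has probability at least $1/2$. Let $x$ be the majority site, which is
uniformly distributed. Visit the sites $y\ne x$ with $\eta_y>\sqrt N$ in
decreasing order of occupation. At each of them, move particles one by one to
$x$ until the number left equals an independent sample from $w/W$ on
$[0,\sqrt N]$, where $W=\sum_{n\le\sqrt N}w(n)\ge1+\frac12\log N$. Call the final
configuration $\eta'\in\mc B^x$.

We bound the probability that a step $\xi+e_y\to\xi+e_x$ is performed. In that
case $x$ is the majority site of $\xi$, and $w(\eta_x)\le2w(\xi_x)$. The site $y$
initially had $j>\xi_y$ particles. Any other site $z$ is either untouched, or
had at least $j$ particles and has been resampled. Its total weight is thus at
most $w(\xi_z)\{1+[1+\log(N/j)]/W\}$. For $\delta\le1/4$, the probability is
therefore at most
\[
C\,\frac{m(\xi)}{w(\xi_y)}\sum_{j>\xi_y}\frac1j\,e^{2\delta[1+\log(N/j)]}
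\;\le\;C\,m(\xi)\sqrt{N(\xi_y+1)}\;.
\]
By \eqref{res}, the Cauchy--Schwarz inequality and \eqref{mom},
\[
E|u(\eta')-u(\eta)|\le CN\sqrt\rho\,\sum_\xi m(\xi)\,D(u_\xi)^{1/2}
\sum_{k\ge2}\sqrt{p_k}\;\le\;CN\sqrt\rho\;\bb D(u)^{1/2}\;.
\]
Hence $P[\eta'\in\mc N]\le E[u(\eta')]\to0$. For all but $o(\kappa)$ sites $x$, it
follows that $P[\eta'\in\mc B^x\setminus\mc N]\ge1/(2\kappa)$. The same count,
applied to the final configuration, gives
$P[\eta'=\zeta]\le2^{\kappa+1}\mu(\zeta)$ for all $\zeta$. The lemma follows, as
$2^{-\kappa-2}/\kappa\ge8^{-\kappa}$.
\end{proof}

\subsection{Large subsets of a deep well are attractors}

\begin{lem}\label{l6}
Let $\mc G\subset\mc B^x$ satisfy $\mu(\mc G)\ge8^{-\kappa}$. Start from a
configuration $\eta^\circ$ with $N-\eta^\circ_x=o(N/\sqrt\omega)$. With
probability tending to one, the process hits $\mc G$ in time $o(N^2\rho)$, and
before $\eta_x$ falls to $N/2$.
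\end{lem}

\begin{proof}
Rescale time so that $\max_y\sum_zr(y,z)=1$. Then $1\le\rho=\omega=N^{o(1)}$.
Recall also that $8^\kappa=N^{o(1)}$. Put $b=N-\eta_x$ and
$\Omega=\{b\le\varepsilon N\}\setminus\mc G$, where $\varepsilon$ is a small
absolute constant chosen in Step 2. We may assume that $\eta^\circ\in\Omega$.
Let $\tau$ be the exit time from $\Omega$, and let $\nu(\eta)$ be the expected
time spent at $\eta$ before $\tau$. Write $\nu=v\mu$ and $u=\sqrt{1+v}$.

\smallskip\noindent\emph{Step 1: estimates on the occupation measure.}
By reversibility, $-\ms Av=\mb 1_{\eta^\circ}/\mu(\eta^\circ)$ on $\Omega$, while
$v=0$ off $\Omega$. In particular $\bb D(v)=v(\eta^\circ)$. Join $\eta^\circ$ to
$\mc G$ by moving at most $N$ particles, and use \eqref{res} and
$m\ge N^{-C\kappa}$. This gives $v(\eta^\circ)^2\le N^{C\kappa}\bb D(v)$, and so
$v(\eta^\circ)\le N^{C\kappa}$. The inequality
$(s-t)(\log s-\log t)\ge4(\sqrt s-\sqrt t)^2$ now yields
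\begin{equation}\label{ent}
4\,\bb D(u)\le\langle\log(1+v),-\ms Av\rangle_\mu=\log(1+v(\eta^\circ))
\le C\kappa\log N\;.
\end{equation}

For $y\ne x$, call a \emph{$y$-line of length $n$} a sequence
$\eta^0,\dots,\eta^n$ of configurations which agree off $\{x,y\}$, with
$\eta^j_y=j$ and $\eta^j_x\ge N/2$. On such a line, $\mu(\eta^j)$ and
$m(\eta^j-e_x)$ are within constant factors of $w(j)\mu(\eta^0)$. By
\eqref{res} and the Cauchy--Schwarz inequality,
\begin{equation}\label{line}
\mu(\eta^0)\,\max_{i,j}\,[u(\eta^i)-u(\eta^j)]^2\;\le\;
Cn^2\rho\sum_{j<n}m(\eta^j-e_x)\,D(u_{\eta^j-e_x})\;.
\end{equation}

Let $\mc B'=\{\eta:\eta_y\le2N^{3/5}\text{ for all }y\ne x\}$. On $\mc B'$, the
measure $\mu$ is within a constant factor of a product measure in the
variables $\eta_y$, $y\ne x$. Tensorization of the variance (the Efron--Stein
inequality), \eqref{line} and \eqref{ent} give
\[
\sum_{\eta,\eta'\in\mc B'}\mu(\eta)\mu(\eta')\,[u(\eta)-u(\eta')]^2
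\le C\kappa\,N^{6/5}\rho\,\log N\;\bb D(u)\le N^{6/5+o(1)}\;.
\]
Restrict $\eta'$ to $\mc G$, where $u=1$. We obtain
\begin{equation}\label{occ}
\nu(\mc B')\;\le\;N^{6/5+o(1)}\;.
\end{equation}

Let $\GG$ be the Green function of the walk killed at $x$, so that
$0\le\GG\le\rho$. Put
\[
Q(\eta)=\frac12\sum_{y,z}\GG(y,z)\,\eta_y\eta_z=\frac12\,|\eta-Ne_x|^2\;.
\]
Then $b^2\le2Q\le\rho b^2$, the lower bound being obtained by testing with the
indicator of $S\setminus x$. Let
\[
T=N^{6/5}\;,\qquad\chi=(Q+T)^{-1/2}\;,\qquad
k(\eta)=\#\{y\ne x:\eta_y\le1\}\;.
\]
Along a line of length $n=\lfloor\sqrt N\rfloor$, the norm $\sqrt{2Q}$ varies by
at most $n\sqrt\rho=o(\sqrt T)$. Hence $\chi$ varies by a bounded factor. For
$i\in\{0,1\}$, average the inequality
$u(\eta^i)^2\le2u(\eta^j)^2+2[u(\eta^i)-u(\eta^j)]^2$ over $j$, with weights
proportional to $w(j)$. Multiply by $\mu(\eta^i)\chi(\eta^i)$, and sum over $i$,
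over the lines and over $y$. By \eqref{line} and \eqref{ent},
\begin{equation}\label{rep}
\nu(\chi k)\le\frac{C\kappa}{\log N}\,E_\mu[u^2\chi]
+C\kappa N\rho\,T^{-1/2}\,\bb D(u)\le C\delta\,\nu(\chi)+N^{2/5+o(1)}\;.
\end{equation}

\smallskip\noindent\emph{Step 2: a Lyapunov function.}
Following \cite{LMS1}, let
$P(\eta)=Q(\eta)-\frac12\sum_y\GG(y,y)\eta_y\ge0$. Then
$P(\xi+e_z)=P(\xi)+(\GG\xi)(z)$. Moreover, $L_X\GG\xi$ equals $-\xi_z$ at
$z\ne x$, and $\sum_{z\ne x}\xi_z$ at $x$. Since
$g(j)(j-1)=j-\mb 1\{j=1\}$, we get on $\Omega$
\[
\ms AP\;=\;\#\{y\ne x:\eta_y=1\}+\frac b{\eta_x-1}\;\le\;k+3\varepsilon\;.
\]
Both $Q-P$ and the jumps of $P$ are at most $\rho b=o(Q+T)$ in absolute value.
If $k(\eta)=0$, no site is empty. As $D(\GG\eta)=2Q$, we then have
\[
\sum_{z,z'}g(\eta_z)\,r(z,z')\,[P(\eta-e_z+e_{z'})-P(\eta)]^2
\;\ge\;D(\GG\eta)-\kappa\rho^2\;=\;2Q-\kappa\rho^2\;.
\]
The right-hand side is at least $(Q+T)/2$ when $Q\ge T$. Let
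$\Phi=(P+T)^{1/2}$. A second order Taylor expansion shows that, if
$\varepsilon$ is a small enough absolute constant,
\[
\ms A\Phi\;\le\;\chi\,\big\{Ck+C\,\mb 1\{Q<T\}-c\big\}\qquad\text{on }\Omega\;.
\]
Note that $\{Q<T\}\subset\mc B'$. By Dynkin's formula, \eqref{occ}, \eqref{rep}
and $\delta\to0$,
\[
\mb E\,\Phi(\eta(\tau))+c\,\nu(\chi)\;\le\;\Phi(\eta^\circ)+N^{3/5+o(1)}
\;=\;o(N)\;.
\]
Now $\Phi\ge cN$ on $\{b>\varepsilon N\}$, and $\chi\ge c/(N\sqrt\rho)$
everywhere. Hence $\eta(\tau)\in\mc G$ with probability tending to one, and
$\mb E\,\tau=\nu(\Omega)=o(N^2\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
Speed up time by $\theta_N$ again. Let
$\mc N=\{\eta:\mb E_\eta[\mc X]>\varepsilon_N\}$, and let $\tau_{\mc N}$ be its
hitting time. By the strong Markov property,
\[
\mb P_\mu[\tau_{\mc N}\le T]\;\le\;\varepsilon_N^{-1}\,
\mb E_\mu\Big[\sup_{t\le T}\mc X_t\Big]\;.
\]
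By \eqref{err}, we may choose $\varepsilon_N\to0$ so slowly that this vanishes
in the limit for every $T$. The function
$u(\eta)=\mb E_\eta[e^{-\tau_{\mc N}}]$ then satisfies $E_\mu[u]\to0$. As $u=1$ on
$\mc N$ and $(1-\theta_N\ms A)u=0$ off $\mc N$,
\[
\theta_N\,\bb D(u)\le\langle u,(1-\theta_N\ms A)u\rangle_\mu
=\langle1,(1-\theta_N\ms A)u\rangle_\mu=E_\mu[u]\;.
\]
Thus Lemma \ref{l5} applies. Let $S'_N$ be the set of sites it provides.

Let $x_N\in S'_N$. By Lemma \ref{l6}, with probability tending to one the
process hits $\mc B^{x_N}\setminus\mc N$ in time $o(1)$, without visiting another
well. From that time on, Lemma \ref{l4} applies, with $\pi$ the Dirac mass at
$v$. The preceding part of the path adds to $Y_N$ an initial stretch of length
$o(1)$, on which it equals $\iota_N(x_N)$. This affects neither (A) nor (B).
\qed

\section{The torus}
\label{sec9}

\begin{proof}[Proof of Corollary \ref{c1}]
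By Fourier analysis, $R(y):=1/\Cp(0,y)=2[G_L(0)-G_L(y)]$. The function
$\lambda(u)$ is comparable to the squared distance from $u$ to $\bb Z^d$. Hence
$R$ is comparable to the resistance of the nearest-neighbor torus. Denoting by
$|y|$ the distance to the origin, $R(y)$ is of order $|y|$ for $d=1$,
$\log(1+|y|)$ for $d=2$, and $1$ for $d\ge3$. For $d\ge2$, $G_L(0)$ is of the
same order as $\rho$. In all cases $\omega=O(L)$, $N^2\rho=O(\theta_N)$ and
$N/\log N=o(N/\sqrt\omega)$.

We check (H) for trigonometric polynomials $\varphi$, with
$f_N=\varphi\circ\iota_N$. If $d=1$, the function
$1/\lambda(u)-1/[\sigma^2(1-\cos2\pi u)]$ is bounded. Comparing with the
nearest-neighbor ring,
\[
R(y)\;=\;\frac2{\sigma^2}\,\frac{y(L-y)}L+O(1)\;,\qquad 0<y<L\;.
\]
The terms of
$\theta_N\ms Lf_N(x)=6\sum_{y\ne0}[\varphi((x+y)/L)-\varphi(x/L)]/R(y)$ are
uniformly $O(1/L)$. So this sum converges to the stated integral, uniformly in
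$x$.

If $d\ge2$, then
\[
\theta_N\ms Lf_N(x)=\frac1{L^d}\sum_{y\ne0}\frac{2G_L(0)}{R(y)}\,
\big[\varphi((x+y)/L)-\varphi(x/L)\big]\;,
\]
and the summands are uniformly bounded. By Parseval's identity,
\[
\frac1{L^d}\sum_yG_L(y)^2=\frac1{L^{2d}}\sum_{k\ne0}\lambda(k/L)^{-2}
=o\big(G_L(0)^2\big)\;.
\]
Hence $R(y)/2G_L(0)\to1$ outside a vanishing fraction of the sites, and (H)
holds with $\bb L\varphi=\int\varphi-\varphi$.

Theorem \ref{t4} now applies to any sequence $x_N\in S'_N$, along any
subsequence on which $x_N/L$ converges. The dynamics, the wells and the limit
are translation invariant. The conclusion therefore holds with the origin in
place of $x_N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} I. Armend\'ariz, S. Grosskinsky, M. Loulakis: Metastability in a
condensing zero-range process in the thermodynamic limit. Probab. Theory
Related Fields {\bf 169}, 105--175 (2017).

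\bibitem{BCL} J. Beltr\'an, K. Choi, C. Landim: Dimension-decaying diffusion
processes as the scaling limit of condensing zero-range processes.
arXiv:2601.02935.

\bibitem{BJL} J. Beltr\'an, M. Jara, C. Landim: A martingale problem for an
absorbed diffusion: the nucleation phase of condensing zero range processes.
Probab. Theory Related Fields {\bf 169}, 1169--1220 (2017).

\bibitem{BL1} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114 (2010).

\bibitem{BL2} J. Beltr\'an, C. Landim: Metastability of reversible condensed
zero range processes on a finite set. Probab. Theory Related Fields
{\bf 152}, 781--807 (2012).

\bibitem{BN} A. Bovier, R. Neukirch: A note on metastable behaviour in the
zero-range process. In: \emph{Singular Phenomena and Scaling in Mathematical
Models}. Springer, 2014.

\bibitem{EK} S. N. Ethier, T. G. Kurtz: \emph{Markov Processes:
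Characterization and Convergence}. Wiley, 1986.

\bibitem{KL} S. Kim, S. Lee: Condensation and metastability in the
supercritical two-species zero-range process via resolvent and
$H^1$-approximation. arXiv:2609.03821.

\bibitem{KS} S. Kim, I. Seo: Approximation method to metastability: an
application to non-reversible, two-dimensional Ising and Potts models without
external fields. Ann. Probab. {\bf 53} (2025).

\bibitem{KLO} T. Komorowski, C. Landim, S. Olla: \emph{Fluctuations in Markov
Processes}. Springer, 2012.

\bibitem{La} C. Landim: Metastability for a non-reversible dynamics: the
evolution of the condensate in totally asymmetric zero range processes. Comm.
Math. Phys. {\bf 330}, 1--32 (2014).

\bibitem{LMS1} C. Landim, D. Marcondes, I. Seo: Metastable behavior of weakly
mixing Markov chains: the case of reversible, critical zero-range processes.
Ann. Probab. {\bf 51}, 157--227 (2023). arXiv:2006.04214.

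\bibitem{LMS2} C. Landim, D. Marcondes, I. Seo: A resolvent approach to
metastability. J. Eur. Math. Soc. {\bf 27}, 1563--1618 (2025).

\bibitem{Mc} E. J. McShane: Extension of range of functions. Bull. Amer. Math.
Soc. {\bf 40}, 837--842 (1934).

\bibitem{Seo} I. Seo: Condensation of non-reversible zero-range processes.
Comm. Math. Phys. {\bf 366}, 781--839 (2019).

\bibitem{Xu} T. Xu: Condensation of the invariant measures of the
supercritical zero range processes. arXiv:2007.06085.

\end{thebibliography}

\end{document}
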